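\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tw}{tw}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title{Centered colorings of sparse string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vertex coloring of a graph is \emph{$p$-centered} if every connected subgraph with at most $p$ colors has a color that appears on it exactly once. Planar graphs, and indeed all graphs excluding a fixed topological minor, have $p$-centered colorings with a number of colors polynomial in $p$. Karol asked whether the same is true of string graphs of bounded degeneracy. We prove that it is not: for every $p$, there is a $2$-degenerate string graph that needs at least $2^{p/4}$ colors.

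Our main result shows that an exponential lower bound survives much stronger restrictions. It holds for intersection graphs of horizontal and vertical segments which have any prescribed lower bound on the girth, and in which every induced subgraph has treewidth at most linear in its maximum degree. In particular, the theorem of Pilipczuk and Siebertz on centered colorings of minor-free graphs has no analogue for induced minors, even if the excluded graph is planar and the girth is large.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection*{Background}
We consider only finite simple graphs.

Let $p\geq 1$ be an integer. A coloring of the vertices of a graph $G$ is \emph{$p$-centered} if, for every connected subgraph $H$ of $G$, either more than $p$ colors appear on $H$ or some color appears exactly once on $H$. The least number of colors in such a coloring is denoted by $\chi_p(G)$. For a class $\mathcal{C}$ of graphs, $\chi_p(\mathcal{C})$ is the supremum of $\chi_p(G)$ over all $G\in\mathcal{C}$.

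Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO} proved that $\chi_p(\mathcal{C})$ is finite for all $p$ precisely when $\mathcal{C}$ has bounded expansion. The rate at which $\chi_p(\mathcal{C})$ grows matters in applications. For instance, one can search for a subgraph on $p$ vertices by examining every set of $p$ colors, and a polynomial bound leaves only $2^{O(p\log p)}$ sets to examine. Such a bound is known for all proper minor-closed classes:

\begin{theorem}[Pilipczuk and Siebertz \cite{PS}]\label{minorfree}
If the graphs in $\mathcal{C}$ exclude a fixed graph as a minor, then $\chi_p(\mathcal{C})$ is bounded by a polynomial in $p$.
\end{theorem}

D\k{e}bski, Felsner, Micek and Schr\"oder \cite{DFMS} proved a linear bound for graphs of bounded maximum degree, and used it to extend Theorem~\ref{minorfree} to topological minors. In the other direction, polynomial expansion is not sufficient:

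\begin{theorem}[Dubois, Joret, Perarnau, Pilipczuk and Pitois \cite{Dubois}]\label{dubois}
There is a class $\mathcal{C}$ of polynomial expansion with $\chi_p(\mathcal{C})\geq 2^{\Omega(\sqrt{p})}$.
\end{theorem}

A \emph{string graph} is an intersection graph of curves in the plane. Sparse string graphs form a natural common ground for the two theorems above. Every planar graph is a $5$-degenerate string graph. For fixed $d$, the $d$-degenerate string graphs on $n$ vertices have balanced separators of size $O(\sqrt n)$ \cite{Lee}, and so they have polynomial expansion \cite{DN}. However, they exclude no topological minor, so the known polynomial bounds do not apply. The examples behind Theorem~\ref{dubois} do not apply either: they are obtained by subdividing every edge of graphs that are far from planar, and such subdivisions are not string graphs \cite{Sinden}. After proving a product structure theorem for string graphs of bounded maximum degree, Karol posed the following problem.

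\begin{question}[Karol \cite{Karol}]\label{karol}
Let $d$ be fixed. Is $\chi_p$ bounded by a polynomial in $p$ on the class of $d$-degenerate string graphs?
\end{question}

\subsection*{Our results}
For $d=1$ the answer is yes, because forests satisfy $\chi_p\leq p+1$. We show that the answer is no for every $d\geq 2$.

\begin{theorem}\label{degenerate}
For every integer $p\geq 1$, there is a $2$-degenerate string graph $G$ with $\chi_p(G)\geq 2^{p/4}$.
\end{theorem}

This also raises the bound in Theorem~\ref{dubois} from $2^{\Omega(\sqrt p)}$ to $2^{\Omega(p)}$. The proof gives the same bound for two weaker kinds of colorings, namely $p$-linear colorings and $p$-treedepth colorings, which we define in Section~\ref{defns}.

One might hope to recover a polynomial bound by restricting the curves, by forbidding short cycles, or by forbidding the usual causes of large treewidth. Our main result shows that imposing all three conditions at once is not enough.

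\begin{theorem}\label{main}
For all integers $g\geq 4$ and $p\geq 2g$, there is a graph $G$ with the following properties.
\begin{itemize}
\item $G$ is the intersection graph of a set of horizontal and vertical segments in which parallel segments are disjoint.
\item $G$ is $2$-degenerate and has girth more than $g$.
\item For every $\Delta\geq 0$, every induced subgraph of $G$ of maximum degree at most $\Delta$ has treewidth at most $3\Delta+2$.
\item Every $p$-linear coloring of $G$ uses at least $2^{p/(16g)}$ colors. In particular, $\chi_p(G)\geq 2^{p/(16g)}$.
\end{itemize}
\end{theorem}

Following \cite{VII}, a graph is \emph{$t$-clean} if none of its induced subgraphs is $K_t$, $K_{t,t}$, a subdivision of the $(t\times t)$-wall, or the line graph of such a subdivision. Theorem~\ref{main} rules out an induced version of Theorem~\ref{minorfree}:

\begin{corollary}\label{inducedminor}
There are an integer $t$ and a planar graph $W$ such that the following holds for every $g\geq 4$. Let $\mathcal{C}_g$ be the class of all $t$-clean string graphs of girth more than $g$ that do not have $W$ as an induced minor. Then $\chi_p(\mathcal{C}_g)\geq 2^{p/(16g)}$ for all $p\geq 2g$.
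\end{corollary}

We start from an ordered graph in which any two vertices are joined by an increasing path of logarithmic length, and replicate it along a tree. Recursive constructions with many short increasing paths were used for weak coloring numbers by Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos \cite{Grohe}. Replicating a graph until two copies are colored alike is the method of \cite{DFMS,Dubois}. The difficulty is to perform the replication with curves while keeping the degeneracy bounded, and we overcome it by equipping the ordered graph with a second, vertical, order.

The graphs in Theorem~\ref{main} consist of a stable set together with paths that pass its vertices in a consistent order. This feature comes from the construction of Pohoata \cite{Pohoata} and Davies \cite{Davies} (see also \cite[Section 3]{VII}), and, as in that construction, it is what keeps induced walls out.

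We prove no matching upper bound, and the exact growth of $\chi_p$ on $d$-degenerate string graphs remains to be determined. Karol \cite{Karol} also asked whether these graphs have bounded queue number, and our results do not decide that question.

\subsection*{Outline of the paper}
Section~\ref{defns} contains definitions and some elementary lemmas. In Section~\ref{framesec} we build the doubly ordered graphs, which we call frames. Theorem~\ref{degenerate} is proved in Section~\ref{stringsec}. In Section~\ref{girthsec} we modify the construction to obtain large girth, and in Section~\ref{twsec} we bound the treewidth of the induced subgraphs of the modified graphs. Section~\ref{finalsec} completes the proofs of Theorem~\ref{main} and Corollary~\ref{inducedminor}.

\section{Preliminaries}\label{defns}

\subsection*{Graphs}
We write $[n]=\{1,\ldots,n\}$. Paths and cycles need not be induced, and their \emph{length} is their number of edges. A graph is \emph{$d$-degenerate} if each of its non-null subgraphs has a vertex of degree at most $d$. The closed neighborhood of a vertex $v$ in a graph $H$ is denoted by $N_H[v]$. An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges.

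A \emph{tree decomposition} of $G$ is a family of subsets of $V(G)$, called \emph{bags}, indexed by the nodes of a tree. The ends of each edge must lie in a common bag, and the bags containing any given vertex must form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which $G$ has a tree decomposition with all bags of size at most $k+1$. We use the standard fact that $\tw(G)\leq 2$ whenever $V(G)$ can be ordered so that the earlier neighbors of each vertex form a clique of size at most two.

\subsection*{Colorings}
The \emph{treedepth} of the null graph is zero, and that of a disconnected graph is the maximum over its components. The treedepth of a connected graph is one more than the least treedepth of a graph obtained from it by deleting a vertex. The complete binary tree with $r+1$ levels has treedepth $r+1$.

Let $\varphi$ be a coloring of $V(G)$. We say $\varphi$ is \emph{$p$-linear} \cite{Kun} if every path on which at most $p$ colors appear has a color that appears on it exactly once. We say $\varphi$ is a \emph{$p$-treedepth coloring} \cite{NO} if, for every $r\leq p$, every subgraph on which at most $r$ colors appear has treedepth at most $r$. A $p$-centered coloring has both properties. The first is immediate, and the second follows by induction on $r$, deleting a uniquely colored vertex from each component.

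\subsection*{Sequences}
For positive integers $M$ and $N$, let
\[\Sigma(M,N)=[M]^1\cup [M]^2\cup\cdots\cup [M]^N.\]
The length of a sequence $\sigma$ is denoted by $|\sigma|$. For $0\leq i\leq|\sigma|$, we write $\sigma|_i$ for the sequence of the first $i$ terms of $\sigma$, and call it a \emph{prefix} of $\sigma$. Thus $\sigma$ is a prefix of itself. A \emph{prefix of} a set $L\subseteq [M]^N$ is a prefix of a member of $L$. We say $L$ is \emph{binary} if it is non-empty and, for every $i<N$, each prefix of $L$ of length $i$ extends to exactly two prefixes of $L$ of length $i+1$. The following is folklore.

\begin{lemma}\label{ramsey}
If $[M]^N$ is partitioned into fewer than $M$ parts, then some part contains a binary set.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. For each $a\in[M]$, there is a binary set $L_a\subseteq[M]^{N-1}$ such that $\{a\}\times L_a$ lies in one part. Two distinct values $a,b$ give the same part, and $(\{a\}\times L_a)\cup(\{b\}\times L_b)$ is binary.
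\end{proof}

The horizontal coordinates in our drawings are supplied by the next lemma.

\begin{lemma}\label{intervals}
There are closed intervals $I_\sigma,J_\sigma\subseteq\mathbb{R}$ of positive length, for $\sigma\in\Sigma(M,N)$, with the following properties.
\begin{enumerate}[\rm (a)]
\item If $\sigma\neq\tau$ and $|\sigma|=|\tau|$, then $I_\sigma\cap I_\tau=\emptyset$.
\item If $\tau$ is a prefix of $\sigma$, then $J_\sigma\subseteq I_\tau$. Otherwise, $J_\sigma\cap I_\tau=\emptyset$.
\item The intervals $J_\sigma$ are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Assign the interval $[0,1]$ to the empty sequence. Given $I_\sigma$, choose $M+1$ pairwise disjoint closed subintervals of positive length. Call one of them $J_\sigma$, and if $|\sigma|<N$, assign the others to the $M$ extensions of $\sigma$ by one term.

If neither of $\sigma,\tau$ is a prefix of the other, then $I_\sigma\cap I_\tau=\emptyset$. If $\tau$ properly extends $\sigma$, then $I_\tau\subseteq I_\sigma\setminus J_\sigma$. This gives (a) and (b). Of two distinct sequences $\sigma,\tau$, one, say $\tau$, is not a prefix of the other. Then $J_\sigma$ is disjoint from $I_\tau\supseteq J_\tau$, which gives (c).
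\end{proof}

\section{Frames}\label{framesec}

Let $F$ be a graph with vertex set $[N]$ and let $h:[N]\to\mathbb{Z}$ be injective. We call $h(j)$ the \emph{height} of $j$. For $j\in[N]$, let
\[K_j=\{j\}\cup\{i<j: ij\in E(F)\}.\]
The pair $(F,h)$ is a \emph{frame of order $N$} if the following hold for every $j\in[N]$.
\begin{enumerate}[(F1)]
\item $|K_j|\leq 3$.
\item If $k\leq j$ and $\min h(K_j)\leq h(k)\leq\max h(K_j)$, then $k\in K_j$.
\end{enumerate}
So (F2) says that the members of $K_j$ are consecutive when $1,\ldots,j$ are sorted by height.

A path in $F$ with vertices $i_0,\ldots,i_r$ in order is \emph{increasing} if $i_0<\cdots<i_r$. The frame is \emph{$q$-short} if for all $i<j$ in $[N]$, there is an increasing path from $i$ to $j$ of length at most $q$. The goal of this section is to show that short frames can be exponentially large.

\begin{theorem}\label{frame}
For every integer $q\geq 1$, there is a $q$-short frame of order at least $2^{q/4}$.
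\end{theorem}
\begin{proof}
For each $n\geq0$, we define a pair $(F_n,h_n)$ on $2^{n+2}-2$ vertices in which the last vertex is the highest one and is adjacent to the first. Let $F_0$ be a single edge, with $h_0(1)=1$ and $h_0(2)=2$.

For $n\geq 1$, take two disjoint copies $A_1$ and $A_2$ of $(F_{n-1},h_{n-1})$. Let $a_s$ and $z_s$ be the first and the last vertex of $A_s$, for $s\in\{1,2\}$. Add two vertices $a,z$ and the five edges
\[aa_1,\qquad aa_2,\qquad z_1a_2,\qquad z_2z,\qquad az.\]
Number the vertices in the order $a,A_1,A_2,z$, and assign increasing heights in the order $A_1,A_2,a,z$, keeping both orders within each copy. This defines $(F_n,h_n)$.

\sta{\label{isframe} For every $n\geq 0$, the pair $(F_n,h_n)$ is a frame.}

This is clear for $n=0$, so let $n\geq1$. If $j\in V(A_s)\setminus\{a_s\}$, then $K_j$ is the same as in $A_s$. The vertices of $A_s$ are consecutive in height, so (F1) and (F2) for $j$ follow by induction. Four vertices remain. The sets $K_a=\{a\}$ and $K_{a_1}=\{a,a_1\}$ contain all vertices up to $a$ and up to $a_1$, respectively. The set $K_{a_2}=\{z_1,a_2,a\}$ consists of the three highest vertices among those up to $a_2$. Finally, $K_z=\{z_2,a,z\}$ consists of the three highest vertices of $F_n$. This proves \eqref{isframe}.

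\sta{\label{inout} In $F_n$, for every vertex $j$, there is an increasing path of length at most $n+1$ from the first vertex to $j$, and an increasing path of length at most $3n+1$ from $j$ to the last vertex.}

We may assume that $n\geq 1$. Since $az$ is an edge, we may also assume that $j\in V(A_s)$ for some $s$. For the first path, take the edge $aa_s$ and continue by induction within $A_s$, using at most $n$ further edges. For the second, go from $j$ to $z_s$ within $A_s$, using at most $3n-2$ edges. If $s=2$, finish with the edge $z_2z$. If $s=1$, finish with the three edges $z_1a_2$, $a_2z_2$ and $z_2z$. This proves \eqref{inout}.

\sta{\label{isshort} The frame $(F_n,h_n)$ is $(4n+1)$-short.}

Let $i<j$. If $i$ is the first vertex or $j$ is the last, then we apply \eqref{inout}. If $i$ and $j$ lie in the same copy, then we use induction. Otherwise $i\in V(A_1)$ and $j\in V(A_2)$. By \eqref{inout} applied to the two copies, there is an increasing path from $i$ to $j$ through the edge $z_1a_2$ of length at most $(3n-2)+1+n$. This proves \eqref{isshort}.\medskip

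Now let $n=\lfloor (q-1)/4\rfloor$. Then $4n+1\leq q\leq 4(n+1)$. So $(F_n,h_n)$ is $q$-short, and its order is $2^{n+2}-2\geq 2^{n+1}\geq 2^{q/4}$. This completes the proof of Theorem~\ref{frame}.
\end{proof}

\section{String graphs of degeneracy two}\label{stringsec}

Let $(F,h)$ be a frame of order $N$ and let $M\geq 1$. We define $G(F,M)$ to be the graph with vertex set $\Sigma(M,N)$ obtained by joining each sequence $\sigma$, say of length $j$, to $\sigma|_i$ for every $i\in K_j\setminus\{j\}$. By the \emph{height} of $\sigma$ we mean $h(|\sigma|)$. With the intervals from Lemma~\ref{intervals}, the \emph{bar} of $\sigma$ is the horizontal segment
\[B_\sigma=I_\sigma\times\{h(|\sigma|)\}.\]
The bars are pairwise disjoint, by Lemma~\ref{intervals}(a) and the injectivity of $h$.

\begin{lemma}\label{isstring}
$G(F,M)$ is a $2$-degenerate string graph.
\end{lemma}
\begin{proof}
In every non-null subgraph, a longest sequence is adjacent only to prefixes of itself, and so it has degree at most two by (F1).

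For each $\sigma$, say of length $j$, choose $x_\sigma\in J_\sigma$ and let
\[V_\sigma=\{x_\sigma\}\times[\min h(K_j),\max h(K_j)].\]
These vertical segments are pairwise disjoint by Lemma~\ref{intervals}(c). By Lemma~\ref{intervals}(b), $V_\sigma$ meets $B_\tau$ if and only if $\tau$ is a prefix of $\sigma$ whose height lies in $[\min h(K_j),\max h(K_j)]$. By (F2), this happens if and only if $\tau=\sigma|_k$ for some $k\in K_j$. Hence $G(F,M)$ is the intersection graph of the sets $B_\sigma\cup V_\sigma$. Each of these sets is a union of two intersecting segments, and so it is the image of a curve.
\end{proof}

Together with Theorem~\ref{frame} and Lemma~\ref{isstring}, the following implies Theorem~\ref{degenerate}.

\begin{theorem}\label{manycolors}
Let $(F,h)$ be a $p$-short frame of order $N\geq2$, and let $M=N^N$. Then every $p$-linear coloring and every $p$-treedepth coloring of $G(F,M)$ uses at least $N$ colors.
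\end{theorem}
\begin{proof}
Let $\varphi$ be a coloring of $G(F,M)$ with colors from $[N-1]$. Partition the sequences $\tau\in[M]^N$ according to the tuple $(\varphi(\tau|_1),\ldots,\varphi(\tau|_N))$. There are fewer than $M$ parts. So, by Lemma~\ref{ramsey}, there are a binary set $L$ and colors $c_1,\ldots,c_N$ such that, for each $k\in[N]$, every prefix of $L$ of length $k$ has color $c_k$.

Choose $i<j$ with $c_i=c_j$, and an increasing path $i=i_0<i_1<\cdots<i_r=j$ in $F$ with $1\leq r\leq p$. For $s<r$, each prefix of $L$ of length $i_s$ extends to at least two prefixes of $L$ of length $i_{s+1}$, and it is adjacent to all of them. Distinct sequences of length $i_s$ have no common extension. Starting from one prefix of $L$ of length $i$, we therefore obtain a subgraph $T$ of $G(F,M)$ which is a complete binary tree with levels $0,\ldots,r$, and in which every vertex of level $s$ has color $c_{i_s}$.

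Since $c_{i_0}=c_{i_r}$, at most $r$ colors appear on $T$. But $T$ has treedepth $r+1$, so $\varphi$ is not a $p$-treedepth coloring. Next, take a path in $T$ between two leaves that passes through the root. It has two vertices on each of the levels $1,\ldots,r$, and the root has the same color as its ends. No color appears on it exactly once, so $\varphi$ is not $p$-linear. This completes the proof of Theorem~\ref{manycolors}.
\end{proof}

\section{Segments and large girth}\label{girthsec}

The graphs of the previous section have many cycles of length four. To remove them, we detach each vertical segment from its bar and replace it with a long path.

Let $(F,h)$ be a frame of order $N$, let $M,m\geq 1$ be integers, and write $\Sigma=\Sigma(M,N)$. The graph $G_m(F,M)$ is defined as follows.
\begin{itemize}
\item Its vertex set is the disjoint union of $\Sigma$ and the vertex sets of paths $Q_\sigma$, one for each $\sigma\in\Sigma$.
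\item Let $\sigma$ have length $j$, and write $K_j=\{k_0,\ldots,k_b\}$ with $h(k_0)<\cdots<h(k_b)$. (So $b\leq 2$ by (F1).) Then $Q_\sigma$ has vertices $q^\sigma_0,q^\sigma_1,\ldots,q^\sigma_{2mb}$ in order, and $q^\sigma_{2ms}$ is adjacent to $\sigma|_{k_s}$ for each $s\in\{0,\ldots,b\}$.
\item There are no other edges.
\end{itemize}
We call the vertices $q^\sigma_{2ms}$ \emph{contacts}. Observe that $\Sigma$ is a stable set, that each contact has exactly one neighbor in $\Sigma$, and that each member of $\Sigma$ has at most one neighbor in each path $Q_\sigma$.

\begin{lemma}\label{segments}
$G_m(F,M)$ is the intersection graph of a set of horizontal and vertical segments in which parallel segments are disjoint.
\end{lemma}
\begin{proof}
We represent each $\sigma\in\Sigma$ by its bar $B_\sigma$, and we draw $Q_\sigma$ as a staircase in the strip $J_\sigma\times\mathbb{R}$. These strips are pairwise disjoint by Lemma~\ref{intervals}(c).

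Fix $\sigma$, with $k_0,\ldots,k_b$ as above. Choose $x_0<\cdots<x_{mb}$ in $J_\sigma$, and real numbers
\[h(k_0)-1<y_{-1}<y_0<\cdots<y_{mb}<h(k_b)+1\]
such that $y_{ms-1}<h(k_s)<y_{ms}$ for each $s\in\{0,\ldots,b\}$. For $0\leq \ell\leq mb$, represent $q^\sigma_{2\ell}$ by $\{x_\ell\}\times[y_{\ell-1},y_\ell]$. For $0\leq\ell<mb$, represent $q^\sigma_{2\ell+1}$ by $[x_\ell,x_{\ell+1}]\times\{y_\ell\}$. Two of these segments meet exactly when they represent consecutive vertices of $Q_\sigma$.

By Lemma~\ref{intervals}(b), the bars that meet the strip are those of the prefixes of $\sigma$, and each of them spans the strip. Since heights are integers, (F2) implies that the only such bars with height in $[y_{-1},y_{mb}]$ are those of $\sigma|_{k_0},\ldots,\sigma|_{k_b}$. The bar of $\sigma|_{k_s}$ meets the vertical segment representing $q^\sigma_{2ms}$, and no other segment of the staircase. This proves Lemma~\ref{segments}.
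\end{proof}

\begin{lemma}\label{girth}
$G_m(F,M)$ is $2$-degenerate and has girth at least $4m+4$.
\end{lemma}
\begin{proof}
If a subgraph meets some $Q_\sigma$, then its first vertex along $Q_\sigma$ has degree at most two in it. Every other subgraph is edgeless. This gives the first assertion.

Let $C$ be a cycle. Deleting $\Sigma$ leaves the disjoint union of the paths $Q_\sigma$, and no member of $\Sigma$ has two neighbors in one of them. So $C$ has at least two vertices in $\Sigma$. Between two such vertices that are consecutive on $C$, the cycle follows some $Q_\sigma$ from one contact to another, and so it uses at least $2m+2$ edges. Hence $C$ has length at least $4m+4$.
\end{proof}

\section{Induced subgraphs of small maximum degree}\label{twsec}

A path $Q_\sigma$ cannot pass a bar without containing a neighbor of the corresponding vertex. In an induced subgraph of small maximum degree, therefore, only a few paths pass each of the remaining bars. We turn this observation into a tree decomposition.

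\begin{theorem}\label{treewidth}
Let $H$ be an induced subgraph of $G_m(F,M)$ of maximum degree at most $\Delta$. Then $\tw(H)\leq 3\Delta+2$.
\end{theorem}
\begin{proof}
Let $S=V(H)\cap\Sigma$. If $S=\emptyset$, then $H$ is a forest, so assume that $S\neq\emptyset$. For distinct $\sigma,\tau\in S$ and for $\rho\in\Sigma$, we say $\sigma$ and $\tau$ are \emph{consecutive at $\rho$} if both are prefixes of $\rho$, and no prefix of $\rho$ that belongs to $S$ has height strictly between theirs. Let $R$ be the graph with vertex set $S$ in which two vertices are adjacent if they are consecutive at some $\rho\in\Sigma$. Note that two sequences which are consecutive at $\rho$ are also consecutive at the longer of the two.

\sta{\label{twotree} We have $\tw(R)\leq 2$.}

Order $S$ by non-decreasing length, and let $\sigma\in S$. Each earlier neighbor of $\sigma$ in $R$ is a shorter prefix of $\sigma$ and is consecutive with $\sigma$ at $\sigma$. Distinct prefixes of $\sigma$ have distinct heights. So at most one earlier neighbor is higher than $\sigma$, and at most one is lower. Suppose that there are two. Then $\sigma$ is the only prefix of $\sigma$ in $S$ whose height is strictly between theirs. It follows that they are consecutive at $\sigma|_{|\sigma|-1}$, and so they are adjacent in $R$. Thus the earlier neighbors of each vertex form a clique of size at most two. This proves \eqref{twotree}.\medskip

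Let $Z=\bigcup_{\sigma\in S}N_H[\sigma]$. The sets $N_H[\sigma]$ are pairwise disjoint, and $Z\setminus S$ consists of contacts. Since $m\geq 1$, no two contacts are adjacent. So every edge of $H[Z]$ lies within one of the sets $N_H[\sigma]$. By \eqref{twotree}, $R$ has a tree decomposition with bags of size at most three. Replacing each $\sigma$ with $N_H[\sigma]$ yields a tree decomposition $\mathcal{T}$ of $H[Z]$ with bags of size at most $3\Delta+3$.

\sta{\label{attach} Let $D$ be a component of $H\setminus Z$. Then $D$ is a path, it has at most two neighbors in $Z$, and some bag of $\mathcal{T}$ contains all of them.}

Since $S\subseteq Z$, the component $D$ is a subpath of $Q_\rho$ for some $\rho\in\Sigma$. By the definition of $Z$, it has no neighbor in $S$. So its neighbors in $Z$ are among the at most two vertices of $Q_\rho$ next to its ends. We may assume that there are two of them. They are then contacts, adjacent to distinct prefixes $\sigma,\tau\in S$ of $\rho$.

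Suppose that a prefix $\pi\in S$ of $\rho$ has height strictly between those of $\sigma$ and $\tau$. By (F2), we have $|\pi|\in K_{|\rho|}$, and so $\pi$ is adjacent to a contact of $Q_\rho$. The contacts appear along $Q_\rho$ in the order of the heights of their neighbors in $\Sigma$, so this contact lies in $D$. As $H$ is an induced subgraph, it also lies in $N_H[\pi]\subseteq Z$, a contradiction. Hence $\sigma$ and $\tau$ are consecutive at $\rho$. They are therefore adjacent in $R$, and some bag of $\mathcal{T}$ contains $N_H[\sigma]\cup N_H[\tau]$. This proves \eqref{attach}.\medskip

For each $D$ as in \eqref{attach}, the vertices of $D$ and their neighbors in $Z$ induce a subpath of some $Q_\rho$, and those neighbors are ends of this subpath. The subpath has a tree decomposition with bags of size at most three in which one bag contains both of its ends. We join that bag to the bag of $\mathcal{T}$ given by \eqref{attach}. Doing so for every $D$ produces a tree decomposition of $H$ with bags of size at most $3\Delta+3$. This completes the proof of Theorem~\ref{treewidth}.
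\end{proof}

\section{Proof of Theorem~\ref{main}}\label{finalsec}

It remains to carry the coloring argument over to the new graphs.

\begin{lemma}\label{manycolorsgirth}
Let $(F,h)$ be a $q$-short frame of order $N\geq 2$, let $m\geq1$, and let $M=N^{N(4m+2)}$. If $p\geq q(4m+2)$, then every $p$-linear coloring of $G_m(F,M)$ uses at least $N$ colors.
\end{lemma}
\begin{proof}
Let $\varphi$ be a coloring of $G_m(F,M)$ with colors from $[N-1]$. The \emph{pattern} of $\tau\in[M]^N$ records, for each $k\in[N]$, the color of $\tau|_k$ and the colors of the vertices of $Q_{\tau|_k}$ in order. The number of vertices of $Q_{\tau|_k}$ depends only on $k$, and it is at most $4m+1$. So there are fewer than $M$ patterns, and by Lemma~\ref{ramsey}, there is a binary set $L$ whose members all have the same pattern.

Let $\tau\in L$, and choose $i<j$ in $[N]$ with $\varphi(\tau|_i)=\varphi(\tau|_j)$. Since $L$ is binary and $i<N$, there is $\tau'\in L$ with $\tau'|_i=\tau|_i$ and $\tau'|_{i+1}\neq\tau|_{i+1}$. Let $i=i_0<\cdots<i_r=j$ be an increasing path in $F$ with $r\leq q$.

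For each $s\in[r]$, both $i_{s-1}$ and $i_s$ belong to $K_{i_s}$. So there is a unique path from $\tau|_{i_{s-1}}$ to $\tau|_{i_s}$ with interior in $Q_{\tau|_{i_s}}$, and its length is at most $4m+2$. The concatenation of these paths is a path $P$ from $\tau|_i$ to $\tau|_j$ of length at most $q(4m+2)\leq p$. Define $P'$ from $\tau'$ in the same way.

Every vertex of $P$ other than $\tau|_i$ lies in $\{\sigma\}\cup V(Q_\sigma)$ for a prefix $\sigma$ of $\tau$ of length more than $i$. The same holds for $P'$ and $\tau'$. As $\tau$ and $\tau'$ have no common prefix of such a length, $P\cup P'$ is a path.

Since $\tau$ and $\tau'$ have the same pattern, $P$ and $P'$ carry the same sequence of colors. Moreover, the first and the last color in this sequence are equal. Thus at most $p$ colors appear on $P\cup P'$, and each of them appears at least twice. So $\varphi$ is not $p$-linear. This proves Lemma~\ref{manycolorsgirth}.
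\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=\lfloor g/4\rfloor$ and $q=\lfloor p/(2g)\rfloor$. Then $m,q\geq 1$, and
\[4m+4>g,\qquad q(4m+2)\leq 2gq\leq p,\qquad q\geq \frac{p}{4g}.\]
By Theorem~\ref{frame}, there is a $q$-short frame $(F,h)$ of order $N\geq 2^{q/4}\geq 2^{p/(16g)}$. In particular, $N\geq2$. Let $G=G_m(F,M)$, with $M$ as in Lemma~\ref{manycolorsgirth}. The four required properties follow, in order, from Lemma~\ref{segments}, Lemma~\ref{girth}, Theorem~\ref{treewidth} and Lemma~\ref{manycolorsgirth}.
\end{proof}

For Corollary~\ref{inducedminor}, we need one result from the literature.

\begin{lemma}[Aboulker, Adler, Kim, Sintiari and Trotignon \cite{Aboulker}]\label{walls}
For every integer $t$ there is an integer $t'$ with the following property. Every graph that has the $(t'\times t')$-wall as an induced minor has an induced subgraph which is a subdivision of the $(t\times t)$-wall or the line graph of such a subdivision.
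\end{lemma}

\begin{proof}[Proof of Corollary~\ref{inducedminor}]
Choose $t\geq 3$ such that the $(t\times t)$-wall has treewidth at least $12$. Let $W$ be the $(t'\times t')$-wall, with $t'$ as in Lemma~\ref{walls}. Let $G$ be the graph given by Theorem~\ref{main} for $g$ and $p$.

Since $G$ has girth at least five, it contains no $K_t$, no $K_{t,t}$, and no line graph of a subdivision of the $(t\times t)$-wall. Its induced subgraphs of maximum degree at most three have treewidth at most $11$, so none of them is a subdivision of the $(t\times t)$-wall. Hence $G$ is $t$-clean, and by Lemma~\ref{walls}, it does not have $W$ as an induced minor. So $G\in\mathcal{C}_g$, and the result follows.
\end{proof}

\end{document}
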